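\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\upshape,noitemsep}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SN}{SN}

\title[Swapping bound entanglement]{Bound entanglement can be swapped over arbitrarily long distances}
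\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one fixed state with positive partial transpose (PPT) can be the only resource of a repeater chain of any length. Every two-qutrit PPT entangled state of rank four has this property, and in particular the Tiles state does. A single copy per link cannot carry entanglement across two links. With $C^k$ copies per link, one joint measurement at each station leaves the ends of a chain of $k$ links entangled with positive probability. The resulting state can be made to violate a Bell inequality and, with more copies, to have arbitrarily large Schmidt number. Correspondingly, there is an explicit unital PPT qutrit channel whose tensor powers, followed by suitable channels, have unbounded entanglement breaking index. The proof combines a truncated binomial expansion with zero-error list decoding. The method also yields unital PPT channels on $\M_d$ of index at least $\lfloor\log_2\log_2 d\rfloor$.
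\end{abstract}

\maketitle

\section{Introduction}

A quantum repeater divides a long distance into short links. Neighbouring stations share noisy entangled states, and measurements at the stations swap this entanglement to the two ends. If the shared state is distillable, any distance can be covered, because each link can be purified before the swap. States with positive partial transpose (PPT) cannot be distilled \cite{HHH}. How far their entanglement can travel is the operational question behind Christandl's PPT-squared conjecture \cite{Banff,BCHW}, which predicted that it never crosses two links.

In the language of maps, swapping is composition. A completely positive (CP) map is \emph{entanglement breaking} (EB) if it has Kraus operators of rank one, and the \emph{EB index} of a channel $\Phi$ is the least $k$ for which $\Phi^k$ is EB \cite{LG}. The conjecture stated that a composition of two PPT maps is always EB. This is true for qutrits \cite{CMW,CYT}.

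Rahaman, Jaques and Paulsen \cite{RJP} showed that unital PPT channels have finite index, and Park \cite{Park} removed the assumption of unitality. Bhat, Dey and Saha \cite{BDS} characterized the unital channels of finite index. They proved, among other things, that such a channel has an EB power exactly when it has a PPT power. The conjecture itself was disproved in a preprint of OpenAI \cite{OAI}. Correia and Faisal \cite{CF} then constructed, for every $k$, a PPT channel whose $k$-th power is not EB. On the other hand, no secret key survives two PPT links \cite{DBH}; see also \cite{BTH}.

The construction in \cite{CF} designs a new PPT map for each additional link, and it comes with no explicit bound on the dimension (see \cite[Section 1]{GNP}). The links of a repeater, however, are given in advance. Only the number of copies and the local operations can be adapted to the distance. It therefore remained possible that each individual PPT state has a finite range, however many copies are used. We show that this is not so, already for two qutrits. Our results are the following.
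\begin{enumerate}
\item Let $\rho$ be any two-qutrit PPT entangled state of rank four, for instance the Tiles state of \cite{UPB}. There is a constant $C$ such that $sC^k$ copies of $\rho$ on each of $k$ links can be swapped into an end-to-end state that has Schmidt number greater than $s$ and violates a Bell inequality. This is our main result (Theorem \ref{thm:main} and Corollary \ref{cor:main}). It holds in all dimensions for states satisfying a simple single-copy condition.
\item There is an explicit unital PPT channel $\Lambda$ on $\M_3$ such that, for every $k$, some $m\le C^k$ and some channel $\Psi$ make $(\Psi\circ\Lambda^{\otimes m})^k$ not EB (Theorem \ref{thm:channel} and Example \ref{eg:ico}). No postselection or classical side channel is used here.
\item For $d\ge16$ there is a unital PPT channel on $\M_d$ of index at least $\lfloor\log_2\log_2d\rfloor$ (Theorem \ref{thm:index}). This gives the unboundedness proved in \cite{CF} an explicit rate and a short proof.
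\end{enumerate}

The argument has two parts. First we consider CP maps that respect a relation between an input basis and an output basis exactly, and that send the sum of the input basis vectors almost to the sum of the output basis vectors. We call them \emph{links}. Links compose. A sufficiently accurate link cannot be EB unless some input is related to every output. We use a chain of relations in which, at each step, any $L$ outputs have a common predecessor, although no initial vertex reaches all final vertices.

Second, we show that tensor powers of one fixed map produce links for \emph{all} relations with this intersection property, for some constant $L$. A truncated binomial expansion makes the error exponentially small and keeps the required zeros exact. A random code then ensures that each input word reaches at most $L$ outputs. That word can therefore be assigned to a common predecessor of these outputs.

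Several ingredients have antecedents. An entanglement test combining exact zeros with a sum of small errors appears in \cite[Lemma 7]{CF}, and Definition \ref{def:witness} is a variant of it. Our codes are zero-error list codes in the spirit of Elias \cite{Elias}. Directed graphs in which small sets have common predecessors but short paths do not reach everywhere occur in game theory \cite{AHL}. Our Bell inequality is of the Hardy type, as used for PPT states by Yu and Oh \cite{YO} after the discovery of nonlocal PPT states by V\'ertesi and Brunner \cite{VB}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:witness} introduces the single-copy condition and verifies it for rank-four states. Section \ref{sec:links} builds links from tensor powers. Section \ref{sec:chains} contains the main theorems, and Section \ref{sec:index} the bound on the index. Explicit examples are collected in Section \ref{sec:examples}.

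\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second variable, and $[n]=\{1,\dots,n\}$. For a finite set $X$, the space $\C^X$ has standard basis $\{e_g\}_{g\in X}$ and operator algebra $\M_X$. We put
\[
\one_X=\sum_{g\in X}e_g,\qquad O_X=\kb{\one_X}.
\]
We write $\Ad_K(Z)=KZK^*$. The norm $\|\Theta\|$ of a map between matrix algebras is the one induced by the trace norm $\|\cdot\|_1$. For a CP map it equals $\|\Theta^*(I)\|$. A \emph{channel} is a trace-preserving CP map.

The Choi matrix of $\Lambda:\M_p\to\M_q$ is
\[
\J(\Lambda)=\sum_{i,j}|e_i\ra\la e_j|\otimes\Lambda(|e_i\ra\la e_j|).
\]
Every bipartite state is the Choi matrix of a CP map. A CP map is \emph{PPT} if its Choi matrix has positive partial transpose. The \emph{Schmidt number} $\SN(\Lambda)$ is the least $r$ such that $\Lambda$ has a family of Kraus operators of rank at most $r$. It equals the Schmidt number of $\J(\Lambda)$ in the sense of \cite{TH}, and it does not increase under composition with CP maps on either side. Thus $\Lambda$ is EB if and only if $\SN(\Lambda)\le1$, if and only if $\J(\Lambda)$ is separable \cite{HSR}.

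Given Kraus operators $K_1,\dots,K_r$ of $\Lambda$, define
\[
b(x,y)=\big(\la y,K_1x\ra,\dots,\la y,K_rx\ra\big)\in\C^r\qquad(x\in\C^p,\ y\in\C^q).
\]
This is linear in $x$ and conjugate linear in $y$, and
\begin{equation}\label{eq:b}
\|b(x,y)\|^2=\la y,\Lambda(\kb x)y\ra=\la\bar x\otimes y,\J(\Lambda)(\bar x\otimes y)\ra .
\end{equation}
The corresponding map $b_m$ for $\Lambda^{\otimes m}$ satisfies $b_m(\bigotimes_tx_t,\bigotimes_ty_t)=\bigotimes_tb(x_t,y_t)$.

\begin{defn}\label{def:swap}
Let $\rho$ be a bipartite state. Suppose that parties $0,1,\dots,k$ stand in a line and that parties $j-1$ and $j$ share $\rho^{\otimes m}$ for each $j\in[k]$. Each of the stations $1,\dots,k-1$ projects its systems onto a pure state, after possibly discarding some of them. Each end applies a local filter $\Ad_K$ with $\|K\|\le1$, again after possibly discarding systems. If all these outcomes occur together with positive probability, we say that the resulting state of the two ends is \emph{obtained by swapping $\rho^{\otimes m}$ along $k$ links}.
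\end{defn}

\begin{lem}\label{lem:swap}
Let $\rho$ be proportional to $\J(\Lambda)$, and let $\Theta_j=\Ad_{D_j}\circ\Lambda^{\otimes m_j}\circ\Ad_{E_j}$ with $m_j\le m$ for $j\in[k]$. If $\Gamma=\Theta_k\circ\dots\circ\Theta_1$ is non-zero, then its normalized Choi matrix is obtained by swapping $\rho^{\otimes m}$ along $k$ links.
\end{lem}

\begin{proof}
Let $\Lambda_1,\Lambda_2$ be CP maps and let $S$ map the output space of $\Lambda_1$ to the input space of $\Lambda_2$. Compressing the two middle factors of $\J(\Lambda_1)\otimes\J(\Lambda_2)$ by the bra $\sum_{i,j}S_{ij}\la e_j|\otimes\la e_i|$ gives $\J(\Lambda_2\circ\Ad_S\circ\Lambda_1)$. So we keep $m_j$ copies on link $j$ and let station $j$ use $S=E_{j+1}D_j$. The ends apply multiples of $E_1^t$ and $D_k$.
\end{proof}

\section{Superposition witnesses}\label{sec:witness}

This section introduces the only property of the resource that we shall need.

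\begin{defn}\label{def:witness}
A \emph{superposition witness} for a CP map $\Lambda:\M_p\to\M_q$ consists of vectors $x_1,\dots,x_n\in\C^p$ and $y_0,y_1,\dots,y_n\in\C^q$ such that, with $v=x_1+\dots+x_n$,
\begin{equation}\label{eq:witness}
b(x_i,y_i)=0\quad(i\in[n]),\qquad \sum_{i=1}^n\|b(v,y_0-y_i)\|^2<\|b(v,y_0)\|^2 .
\end{equation}
A state admits a superposition witness if it is the Choi matrix of a map that does.
\end{defn}

By \eqref{eq:b}, this does not depend on the Kraus operators. The input $x_i$ never produces the outcome $y_i$. Yet on the superposition $v$, all the outcomes $y_i$ behave almost like the single outcome $y_0$.

\begin{rmk}
An EB map has no superposition witness. Indeed, let $K=|w\ra\la a|$ be one of its rank-one Kraus operators. If $Kv\ne0$, then $\la a,x_i\ra\ne0$ for some $i$, and so $\la y_i,w\ra=0$. Hence $|\la y_0,Kv\ra|^2\le\sum_i|\la y_0-y_i,Kv\ra|^2$. Summing over $K$ contradicts \eqref{eq:witness}.
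\end{rmk}

Product vectors $u_i\otimes w_i$ in $\C^3\otimes\C^3$ are \emph{in general position} if any three of the $u_i$, and any three of the $w_i$, are linearly independent.

\begin{prop}\label{prop:six}
A two-qutrit state whose kernel contains six product vectors in general position admits a superposition witness.
\end{prop}

\begin{proof}
Write the state as $\J(\Lambda)$ and the six vectors as $\bar u_i\otimes w_i$, $0\le i\le5$. Then $b(u_i,w_i)=0$. Since the $u_i$ span $\C^3$ and $\Lambda\ne0$, we may assume that $b(u_0,\cdot)\ne0$. Put $v=u_0$. The range $\mathcal H$ of $b(v,\cdot)$ has dimension one or two. Let $P_i$ be the orthogonal projection of $\mathcal H$ onto $\C\,b(v,w_i)$. We claim that three of $P_1,\dots,P_5$ have a sum with an eigenvalue $\lambda>2$.

If $\dim\mathcal H=1$, the kernel of $b(v,\cdot)$ is a plane containing $w_0$. It contains at most one other $w_i$, so at least four of the $P_i$ are the identity. The claim follows.

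If $\dim\mathcal H=2$, the kernel is $\C w_0$ and all five projections have rank one. Write $P_i=\frac12(I+a_i\cdot\sigma)$ with unit Bloch vectors $a_i\in\mathbb R^3$. Since $\|\sum_ia_i\|^2\ge0$, the average of $a_i\cdot a_j$ over $i\ne j$ is at least $-\frac14$. The average of $\|a_i+a_j+a_l\|^2$ over triples is therefore at least $3-\frac64>1$. The largest eigenvalue of $P_i+P_j+P_l$ is $\frac12(3+\|a_i+a_j+a_l\|)$, which proves the claim.

Number the triple $1,2,3$. Choose $y_0$ so that $b(v,y_0)$ is a unit eigenvector for $\lambda$, and choose $y_i\in\C w_i$ with $b(v,y_i)=P_ib(v,y_0)$. Then
\[
\sum_{i=1}^3\|b(v,y_0-y_i)\|^2=3-\lambda<1.
\]
Finally, $u_1,u_2,u_3$ form a basis, so $v=x_1+x_2+x_3$ with $x_i\in\C u_i$.
\end{proof}

\begin{thm}[Chen--\DJ okovi\'c \cite{CD}]\label{thm:CD}
The kernel of a two-qutrit PPT entangled state of rank four contains exactly six product vectors up to scalars, and they are in general position.
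\end{thm}

\begin{cor}\label{cor:rank4}
Every two-qutrit PPT entangled state of rank four admits a superposition witness.
\end{cor}

The examples in Section \ref{sec:examples} are verified without Theorem \ref{thm:CD}.

\section{Links from tensor powers of a fixed map}\label{sec:links}

Our aim here is to turn one superposition witness into a large family of maps that can be composed.

\begin{defn}\label{def:link}
Let $X,Y$ be non-empty finite sets and let $\R\subseteq X\times Y$. For $f\in Y$ put $\R(f)=\{g\in X:(g,f)\in\R\}$. We call $\R$ \emph{$L$-intersecting} if $\R(f_1)\cap\dots\cap\R(f_L)\neq\emptyset$ for all $f_1,\dots,f_L\in Y$, not necessarily distinct. A CP map $\Theta:\M_X\to\M_Y$ is an \emph{$\varepsilon$-link on $\R$} if
\begin{enumerate}
\item $\la e_f,\Theta(\kb{e_g})e_f\ra=0$ whenever $(g,f)\notin\R$;
\item $\|\Theta(O_X)-O_Y\|_1\le\varepsilon$.
\end{enumerate}
\end{defn}

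Condition (1) says that $\la e_f,Ke_g\ra=0$ for $(g,f)\notin\R$ and every Kraus operator $K$ of $\Theta$.

\begin{thm}\label{thm:links}
Suppose that $\Lambda:\M_p\to\M_q$ admits a superposition witness. There are integers $L\ge2$, $m_0\ge1$ and numbers $\alpha,\kappa>0$ with the following property. If $m\ge m_0$ and $\R\subseteq X\times Y$ is $L$-intersecting with $|Y|\le e^{\alpha m}$, then there are linear maps $E:\C^X\to(\C^p)^{\otimes m}$ and $D:(\C^q)^{\otimes m}\to\C^Y$ such that
\[
\Theta=\Ad_D\circ\Lambda^{\otimes m}\circ\Ad_E
\]
is an $e^{-\alpha m}$-link on $\R$ and $\|\Theta\|\le e^{\kappa m}$.
\end{thm}

The proof rests on two lemmas. We first normalize the witness so that $\|b(v,y_0)\|=1$. Next we replace each $y_i$, $i\in[n]$, by a scalar multiple so that $b(v,y_i)$ is the orthogonal projection of $b(v,y_0)$ onto the line spanned by the original $b(v,y_i)$. This preserves \eqref{eq:witness}. With $r_i=y_0-y_i$ and $\delta_i=\|b(v,r_i)\|^2$, we now have
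\begin{equation}\label{eq:orth}
b(v,y_i)\perp b(v,r_i),\qquad\|b(v,y_i)\|^2=1-\delta_i,\qquad\sum_{i=1}^n\delta_i<1 .
\end{equation}
Set
\[
\eta=\frac{1-\sum_i\delta_i}{2n},\qquad\gamma=\frac{2\eta^2}{n^2},\qquad\alpha=\frac\gamma{16},\qquad L=\max\Big\{2,\Big\lceil\frac{2\ln n}\gamma\Big\rceil\Big\}.
\]

For a word $z\in[n]^m$ put $x_z=x_{z_1}\otimes\dots\otimes x_{z_m}$. For $c\in[n]^m$ and $A\subseteq[m]$, let $y_{c,A}$ be the product vector whose $t$-th factor is $r_{c_t}$ if $t\in A$ and $y_{c_t}$ otherwise. Then
\[
v^{\otimes m}=\sum_zx_z,\qquad y_0^{\otimes m}=\sum_Ay_{c,A}\quad\text{for every }c .
\]
Call $A$ \emph{light} for $c$ if
\[
|\{t\in A:c_t=i\}|\le(\delta_i+\eta)\frac mn\qquad\text{for all }i\in[n],
\]
and define the truncated expansion
\[
\hat y_c=\sum_{A\text{ light for }c}y_{c,A}.
\]
We say that $z$ is \emph{compatible} with $c$ if the agreement set $\{t:z_t=c_t\}$ is light for $c$.

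\begin{lem}\label{lem:trunc}
If $z$ is not compatible with $c$, then $b_m(x_z,\hat y_c)=0$. Moreover, for $c$ uniformly distributed in $[n]^m$,
\begin{enumerate}
\item $\mathbb E\,\|b_m(v^{\otimes m},y_0^{\otimes m}-\hat y_c)\|^2\le ne^{-\gamma m}$;
\item $\mathbb P(z\text{ is compatible with }c)\le e^{-\gamma m}$ for every $z\in[n]^m$.
\end{enumerate}
\end{lem}

\begin{proof}
If $z_t=c_t=i$ for some $t\notin A$, then $b_m(x_z,y_{c,A})$ has the tensor factor $b(x_i,y_i)=0$. So this vector vanishes unless $A$ contains the agreement set. Subsets of light sets are light, which proves the first assertion.

For the estimates we use Hoeffding's inequality \cite{Hoe}. A sum of $m$ independent $\{0,1\}$-valued variables exceeds its mean by at least $\eta m/n$ with probability at most $e^{-\gamma m}$. The same bound holds for deviations below the mean.

(1) Fix $c$. By \eqref{eq:orth}, the vectors $b_m(v^{\otimes m},y_{c,A})$ for different $A$ are orthogonal, with squared norms $\prod_{t\in A}\delta_{c_t}\prod_{t\notin A}(1-\delta_{c_t})$. The squared error is therefore the probability that a random set $A$ is not light, where each $t$ is included independently with probability $\delta_{c_t}$. When $c$ is also random, $|\{t\in A:c_t=i\}|$ is binomial with parameters $m$ and $\delta_i/n$. A union bound over $i$ gives (1).

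(2) Since $\sum_i(\delta_i+2\eta)=1$, some letter $i$ occurs at least $(\delta_i+2\eta)m$ times in $z$. The variable $|\{t:z_t=c_t=i\}|$ then has mean at least $(\delta_i+2\eta)m/n$. Compatibility requires it to be at most $(\delta_i+\eta)m/n$.
\end{proof}

\begin{lem}\label{lem:code}
For all sufficiently large $m$ and every set $Y$ with $|Y|\le e^{\alpha m}$, there are words $c(f)\in[n]^m$, $f\in Y$, such that
\begin{enumerate}
\item $\|b_m(v^{\otimes m},y_0^{\otimes m}-\hat y_{c(f)})\|\le e^{-\gamma m/4}$ for every $f\in Y$;
\item every $z\in[n]^m$ is compatible with $c(f)$ for at most $L$ elements $f\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the words independently and uniformly. By Lemma \ref{lem:trunc}(1) and Markov's inequality, (1) fails with probability at most $e^{\alpha m}ne^{-\gamma m/2}$. By Lemma \ref{lem:trunc}(2), (2) fails with probability at most
\[
n^m\big(|Y|e^{-\gamma m}\big)^{L+1}\le n^me^{-\gamma m(L+1)/2}\le e^{-\gamma m/2}.
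\]
Both bounds tend to zero as $m\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:links}}]
Take the words from Lemma \ref{lem:code}. Because $\R$ is $L$-intersecting, each $z\in[n]^m$ can be assigned an element $\pi(z)\in X$ such that $\pi(z)\in\R(f)$ whenever $z$ is compatible with $c(f)$. Define
\[
Ee_g=\sum_{z:\,\pi(z)=g}x_z,\qquad D=\sum_{f\in Y}|e_f\ra\la\hat y_{c(f)}| .
\]
If $(g,f)\notin\R$, no word $z$ with $\pi(z)=g$ is compatible with $c(f)$. Lemma \ref{lem:trunc} then gives
\[
\la e_f,\Theta(\kb{e_g})e_f\ra=\|b_m(Ee_g,\hat y_{c(f)})\|^2=0 .
\]

Since $E\one_X=v^{\otimes m}$, the $(f,f')$ entry of $\Theta(O_X)$ is $\la h_{f'},h_f\ra$, where $h_f=b_m(v^{\otimes m},\hat y_{c(f)})$. All the $h_f$ lie within $e^{-\gamma m/4}$ of the unit vector $b(v,y_0)^{\otimes m}$. Each entry therefore differs from $1$ by at most $3e^{-\gamma m/4}$. For large $m$ we get
\[
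\|\Theta(O_X)-O_Y\|_1\le3|Y|^2e^{-\gamma m/4}\le3e^{-2\alpha m}\le e^{-\alpha m}.
\]

Finally, $\|\Theta\|\le\|D\|^2\|\Lambda^*(I)\|^m\|E\|^2$, where
\[
\|E\|\le\Big(\sum_i\|x_i\|\Big)^m,\qquad\|D\|^2\le e^{\alpha m}\max_i\big(\|y_i\|+\|r_i\|\big)^{2m}.
\]
So $\|\Theta\|\le e^{\kappa m}$ with $\kappa$ depending only on $\Lambda$ and the witness.
\end{proof}

\section{Entanglement swapping along chains of arbitrary length}\label{sec:chains}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\rho$ be a state that admits a superposition witness. There is a constant $C$ such that, for all integers $k,s\ge1$, there are $m\le sC^k$ and a state obtained by swapping $\rho^{\otimes m}$ along $k$ links that has Schmidt number greater than $s$ and violates a Bell inequality.
\end{thm}

We first describe the relations to be used. Fix integers $L\ge2$ and $k,s\ge1$, put $w=sL^k+1$, and let
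\begin{equation}\label{eq:levels}
\begin{aligned}
X_j&=\{F\subseteq[w]:|F|=sL^{k-j}\}&&(0\le j\le k),\\
\R_j&=\{(G,F)\in X_{j-1}\times X_j:G\supseteq F\}&&(1\le j\le k).
\end{aligned}
\end{equation}
The union of $L$ members of $X_j$ lies in a member of $X_{j-1}$, so each $\R_j$ is $L$-intersecting. The members of $X_0$ are the sets $[w]\setminus\{\omega\}$, and we write $e_\omega$ for the corresponding basis vectors. The members of $X_k$ are the $s$-element subsets of $[w]$.

\begin{lem}\label{lem:chain}
Let $\Theta_j$ be an $\varepsilon_j$-link on $\R_j$ for $j\in[k]$, and suppose that
\begin{equation}\label{eq:budget}
\sum_{j=1}^k\varepsilon_j\prod_{l>j}\|\Theta_l\|\le\frac1{5w^2}.
\end{equation}
Then $\Gamma=\Theta_k\circ\dots\circ\Theta_1$ has the following properties:
\begin{enumerate}
\item $\SN(\Gamma)>s$;
\item for some invertible matrix $S$, the normalized Choi matrix of $\Ad_S\circ\Gamma$ violates a Bell inequality.
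\end{enumerate}
\end{lem}

\begin{proof}
Write $\varepsilon=1/(5w^2)$, $N=|X_k|\ge2$, $\one=\one_{X_k}$ and $O=O_{X_k}$. A product of Kraus operators of the $\Theta_j$ can connect $[w]\setminus\{\omega\}$ to $F$ only along a decreasing chain of sets. Hence
\begin{equation}\label{eq:zeros}
\la e_F,\Gamma(\kb{e_\omega})e_F\ra=0\qquad\text{whenever }\omega\in F .
\end{equation}
Also,
\[
\Delta:=\Gamma(O_{X_0})-O=\sum_{j=1}^k(\Theta_k\circ\dots\circ\Theta_{j+1})\big(\Theta_j(O_{X_{j-1}})-O_{X_j}\big),
\]
so $\|\Delta\|_1\le\varepsilon$ by \eqref{eq:budget}.

\smallskip\noindent\textbf{Proof of (1).}
Suppose that $\Gamma$ has a Kraus family of rank at most $s$, and let $K$ be a member. Choose $F\in X_k$ such that the columns $Ke_\omega$, $\omega\in F$, span the range of $K$. By \eqref{eq:zeros}, all these columns are orthogonal to $e_F$. So $K\one_{X_0}$ has a zero coordinate, and the Cauchy--Schwarz inequality gives
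\[
|\la\one,K\one_{X_0}\ra|^2\le(N-1)\|K\one_{X_0}\|^2 .
\]
Summing over $K$, we obtain $\Tr(W(O+\Delta))\ge0$ for $W=(N-1)I-O$. But $\Tr(WO)=-N$ and $|\Tr(W\Delta)|\le(N-1)\varepsilon<N$. This is a contradiction.

\smallskip\noindent\textbf{Proof of (2).}
Suppose that the left party has a measurement $A$ with outcomes in $[w]$ and a binary measurement $A'$, and that the right party has binary measurements $B_\omega$, $\omega\in[w]$. Every local hidden variable model satisfies
\begin{equation}\label{eq:bell}
\mathbb P(A'=1)\le\sum_{\omega=1}^w\big[\mathbb P(A=\omega,B_\omega=1)+\mathbb P(A'=1,B_\omega=0)\big].
\end{equation}
To see this for a deterministic assignment, look at the term in which $\omega$ is the value of $A$.

Let $P=O/N$, let $t=(N/\sqrt\varepsilon)^{1/2}$, and put $S=P+t(I-P)$. Let $A$ be the measurement in the basis $\{e_\omega\}$, and let the outcome $A'=1$ be the projection onto $\C\one_{X_0}$. For each $\omega$ choose $F=F(\omega)\in X_k$ containing $\omega$, and let the outcome $B_\omega=1$ be the projection onto $\C S^{-1}e_F$. By \eqref{eq:zeros}, $\mathbb P(A=\omega,B_\omega=1)=0$.

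The event $A'=1$ has positive probability. Given this event, the state on the right is proportional to $S(O+\Delta)S=O+S\Delta S$. The trace of this matrix is at most $N+t^2\varepsilon=N(1+\sqrt\varepsilon)$. Moreover, $\|S^{-1}e_F\|^2\le N^{-1}+t^{-2}=(1+\sqrt\varepsilon)/N$. Therefore
\[
\mathbb P(B_\omega=1\mid A'=1)=\frac{\la e_F,(O+\Delta)e_F\ra}{\|S^{-1}e_F\|^2\,\Tr(O+S\Delta S)}\ge\frac{1-\varepsilon}{(1+\sqrt\varepsilon)^2}\ge1-2\sqrt\varepsilon .
\]
The right side of \eqref{eq:bell} is thus at most $2w\sqrt\varepsilon\,\mathbb P(A'=1)=\frac2{\sqrt5}\,\mathbb P(A'=1)$. So \eqref{eq:bell} is violated.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Write $\rho=\J(\Lambda)$, take $L,m_0,\alpha,\kappa$ from Theorem \ref{thm:links}, and form the relations \eqref{eq:levels}. Fix an integer $\beta\ge\max\{2,4\kappa/\alpha\}$ and put
\[
m_k=\max\{m_0,\lceil8w/\alpha\rceil\},\qquad m_j=\beta^{k-j}m_k\quad(j\in[k]).
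\]
Then $|X_j|\le2^w\le e^{\alpha m_j}$. Theorem \ref{thm:links} provides $e^{-\alpha m_j}$-links
\begin{equation}\label{eq:theta}
\Theta_j=\Ad_{D_j}\circ\Lambda^{\otimes m_j}\circ\Ad_{E_j}
\end{equation}
on $\R_j$ with $\|\Theta_j\|\le e^{\kappa m_j}$. Since $\sum_{l>j}m_l\le2m_j/\beta$ and $k\le w$, the left side of \eqref{eq:budget} is at most
\[
\sum_{j=1}^ke^{-\alpha m_j+2\kappa m_j/\beta}\le ke^{-\alpha m_k/2}\le we^{-4w}\le\frac1{5w^2}.
\]
So Lemma \ref{lem:chain} applies. As $S$ is invertible, $\Ad_S\circ\Gamma$ also has Schmidt number greater than $s$. By Lemma \ref{lem:swap}, its normalized Choi matrix is obtained by swapping $\rho^{\otimes m_1}$ along $k$ links. Finally, $m_1=\beta^{k-1}m_k\le sC^k$ for a constant $C$ independent of $k$ and $s$.
\end{proof}

\begin{cor}\label{cor:main}
Let $\rho$ be a two-qutrit PPT entangled state of rank four. Every state obtained by swapping a single copy of $\rho$ along two links is separable. Nevertheless, the conclusion of Theorem \ref{thm:main} holds for $\rho$ and every number of links.
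\end{cor}

\begin{proof}
The composition of two PPT maps on $\M_3$ is EB \cite{CMW,CYT}. With the identity in the proof of Lemma \ref{lem:swap}, this gives the first assertion. The second follows from Corollary \ref{cor:rank4}.
\end{proof}

Success in Definition \ref{def:swap} is heralded. By running many independent attempts and announcing the outcomes, the parties can make the probability of at least one success as close to one as they wish. The next theorem shows that, for channels, the herald can travel through the links themselves. All stations can also apply the same operation.

\begin{thm}\label{thm:channel}
Let $\Lambda$ be a channel on $\M_p$ that admits a superposition witness. There is a constant $C$ such that, for all $k,s\ge1$, there are $m\le sC^k$ and a channel $\Psi$ on $\M_p^{\otimes m}$ with
\[
\SN\big((\Psi\circ\Lambda^{\otimes m})^k\big)>s .
\]
\end{thm}

\begin{proof}
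Take the links \eqref{eq:theta} for a chain of length $k+1$, with composition $\Gamma$. Put $m=m_1+k+1$, and call the last $k+1$ tensor factors \emph{flags}. Choose $i$ with $x_i\ne0$. Let $\xi$ and $\nu$ be the pure states along $x_i$ and $v$. By \eqref{eq:witness} and \eqref{eq:orth},
\[
\la y_i,\Lambda(\xi)y_i\ra=0,\qquad a:=\la y_i,\Lambda(\nu)y_i\ra>0 .
\]

For $j\in[k+1]$ define two CP maps. The map $\mathcal E_j$ places $\Ad_{E_j}(Z)$ on the first $m_j$ factors, $\nu$ on flag $j$, and $\xi$ on all other factors. The map $\mathcal D_j$ applies $\Ad_{D_j}$ to the first $m_j$ factors, the functional $Z\mapsto\la y_i,Zy_i\ra$ to flag $j$, and the trace to all other factors. Then
\[
\mathcal D_l\circ\Lambda^{\otimes m}\circ\mathcal E_j=\begin{cases}a\,\Theta_j,&l=j,\\0,&l\ne j,\end{cases}
\qquad\mathcal D_l\big(\Lambda^{\otimes m}(\xi^{\otimes m})\big)=0 .
\]
Choose $t>0$ so small that $\Psi_0=t\sum_{j=1}^k\mathcal E_{j+1}\circ\mathcal D_j$ satisfies $\Psi_0^*(I)\le I$. The formula
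\[
\Psi(Z)=\Psi_0(Z)+\Tr\big((I-\Psi_0^*(I))Z\big)\,\xi^{\otimes m}
\]
defines a channel, and $\mathcal D_{j+1}\circ\Lambda^{\otimes m}\circ\Psi=ta\,\Theta_{j+1}\circ\mathcal D_j$ for $j\in[k]$. Iterating this identity gives
\[
\mathcal D_{k+1}\circ\Lambda^{\otimes m}\circ(\Psi\circ\Lambda^{\otimes m})^k\circ\mathcal E_1=t^ka^{k+1}\,\Gamma .
\]
Since $\SN(\Gamma)>s$, the result follows after enlarging $C$.
\end{proof}

\begin{rmk}
The condition \eqref{eq:witness} is stable under small perturbations of $\Lambda$ that keep the zeros $b(x_i,y_i)=0$. The proof does need these zeros to be exact. We do not know whether a PPT state of full rank can have unlimited range. Nor do we know whether exponentially many copies are necessary.
\end{rmk}

\section{The entanglement breaking index of unital PPT channels}\label{sec:index}

When the PPT maps may be chosen freely, links can be written down directly, with $L=2$. This leads to the following bound.

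\begin{thm}\label{thm:index}
For every $d\ge16$ there is a unital PPT channel on $\M_d$ whose EB index is at least $\lfloor\log_2\log_2d\rfloor$.
\end{thm}

We need one lemma. As in \cite{CF}, we use a Choi matrix with real symmetric blocks and add noise that has prescribed support and vanishing sums.

\begin{lem}\label{lem:direct}
If $\R\subseteq X\times Y$ is $2$-intersecting, then for every $\varepsilon>0$ there is a PPT $\varepsilon$-link on $\R$.
\end{lem}

\begin{proof}
Choose $g(f,f')=g(f',f)\in\R(f)\cap\R(f')$ for all $f,f'\in Y$. Let $\mathcal V$ be the span of the vectors $e_g\otimes e_f$ with $(g,f)\in\R$, and let $I_{\mathcal V}$ be the projection onto it. Let $P_f$ be the projection onto the vectors in $\C^X$ that are supported in $\R(f)$ and have coordinate sum zero. Put
\[
H=\sum_{f,f'}\kb{e_{g(f,f')}}\otimes|e_f\ra\la e_{f'}|,\qquad P=\sum_fP_f\otimes\kb{e_f}.
\]
Both matrices are Hermitian and supported on $\mathcal V$.

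A vector in $\mathcal V\cap\ker P$ has the form $u=\sum_fc_f\one_{\R(f)}\otimes e_f$, and then $\la u,Hu\ra=|\sum_fc_f|^2\ge0$. So for $\varepsilon'=\varepsilon/|\R|$, the compression of $H+\varepsilon'I_{\mathcal V}$ to $\mathcal V\cap\ker P$ is positive definite. By the Schur complement criterion, $H+\varepsilon'I_{\mathcal V}+tP\ge0$ for large $t$.

Let $\Theta$ be the CP map with this Choi matrix. The matrix is unchanged by transposition of the first factor, so $\Theta$ is PPT. It is supported on $\mathcal V$, which gives condition (1) of Definition \ref{def:link}. Since $P_f\one_X=0$,
\[
\Theta(O_X)=O_Y+\varepsilon'\sum_f|\R(f)|\,\kb{e_f},
\]
which gives condition (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:index}}]
Let $k=\lfloor\log_2\log_2d\rfloor-1\ge1$, and use \eqref{eq:levels} with $L=2$ and $s=1$. By Lemma \ref{lem:direct} we can choose PPT links $\Theta_k,\Theta_{k-1},\dots,\Theta_1$, in this order, so that \eqref{eq:budget} holds. By Lemma \ref{lem:chain}, their composition $\Gamma$ is not EB.

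Let $\C^h=\bigoplus_{j=0}^k\C^{X_j}$, so that $h\le2^{2^k+1}$. Define a PPT map on $\M_h$ by
\[
\Theta(Z)=0\oplus\Theta_1(Z_0)\oplus\dots\oplus\Theta_k(Z_{k-1}),
\]
where $Z_j$ is the compression of $Z$ to $\C^{X_j}$. Then $\Theta^k$ is not EB, because it contains $\Gamma$ as a corner. Rescale $\Theta$ so that $A=I-\Theta^*(I)$ and $B=I-\Theta(I)$ are positive, and put $\theta=\Tr(A)/h=\Tr(B)/h\in[0,1]$.

For $Z\in\M_{k+1}\otimes\M_h$ with diagonal blocks $Z^{(0)},\dots,Z^{(k)}$, let $\Phi(Z)$ be block diagonal with
\begin{align*}
\Phi(Z)^{(0)}&=\Theta(Z^{(0)})+\Tr(Z^{(k)})\,B/h,\\
\Phi(Z)^{(1)}&=\big(\Tr(AZ^{(0)})+(1-\theta)\Tr Z^{(1)}\big)I/h,\\
\Phi(Z)^{(i)}&=\big(\theta\Tr Z^{(i-1)}+(1-\theta)\Tr Z^{(i)}\big)I/h\qquad(2\le i\le k).
\end{align*}
This map is unital and trace-preserving. It is the sum of a PPT map and EB maps, so it is PPT. Anything that leaves block $0$ needs $k+1$ applications of $\Phi$ to return there. The corner of $\Phi^k$ on block $0$ is therefore $\Theta^k$, and $\Phi^k$ is not EB.

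Finally, $(k+1)h\le2^{2^{k+1}}\le d$. Take the direct sum of $\Phi$ with the completely depolarizing channel on the remaining dimensions, if there are any. The result is a unital PPT channel on $\M_d$ of index at least $k+1$.
\end{proof}

\begin{rmk}
The EB channels form a closed set. We may therefore mix in a small amount of the completely depolarizing channel and obtain a primitive channel with the same bound. So in the equivalence between eventually PPT and eventually EB unital channels proved in \cite{BDS}, the ratio of the two waiting times can be at least $\lfloor\log_2\log_2d\rfloor$, even for primitive channels. We do not determine the exact order of growth. The general upper bounds surveyed in \cite{CF,GNP} are linear in $d$.
\end{rmk}

\section{Examples}\label{sec:examples}

We close with one state and one channel to which the theorems of Section \ref{sec:chains} apply.

\begin{eg}[The Tiles state]\label{eg:tiles}
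Let $v=e_1+e_2+e_3$. The Tiles state \cite{UPB} is proportional to the projection $Q$ onto the orthogonal complement of the five mutually orthogonal vectors
\[
e_1\otimes(e_1-e_2),\quad(e_1-e_2)\otimes e_3,\quad(e_2-e_3)\otimes e_1,\quad e_3\otimes(e_2-e_3),\quad v\otimes v .
\]
These are real product vectors, so $Q$ equals its partial transpose. The map $\Lambda$ with $\J(\Lambda)=Q$ satisfies
\[
\Lambda(\kb v)=\frac12\begin{bmatrix}3&-1&-2\\-1&2&-1\\-2&-1&3\end{bmatrix}.
\]
Take $y_0=e_1$ and
\begin{align*}
x_1&=3e_1,&x_2&=-2(e_1-e_2),&x_3&=-(e_2-e_3),\\
y_1&=\tfrac47(e_1-e_2),&y_2&=-\tfrac23e_3,&y_3&=e_1 .
\end{align*}
Then $x_1+x_2+x_3=v$ and $b(x_i,y_i)=0$. By \eqref{eq:b},
\[
\sum_{i=1}^3\frac{\|b(v,y_0-y_i)\|^2}{\|b(v,y_0)\|^2}=\frac5{21}+\frac59+0=\frac{50}{63}<1 .
\]
This is a superposition witness. Copies of the Tiles state can therefore be swapped into a Bell nonlocal state across any number of links.
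\end{eg}

\begin{eg}[A unital qutrit channel]\label{eg:ico}
For a root $\phi$ of $\phi^2=\phi+1$, consider the six unit vectors along
\[
(0,\pm1,\phi),\qquad(\phi,0,\pm1),\qquad(\pm1,\phi,0).
\]
Call them $u_1,\dots,u_6$ for $\phi=\frac{1+\sqrt5}2$ and, in the same order, $w_1,\dots,w_6$ for $\phi=\frac{1-\sqrt5}2$. Each family consists of the diagonals of an icosahedron. Direct computation gives
\[
\la u_i,u_j\ra=-\la w_i,w_j\ra=\pm\tfrac1{\sqrt5}\quad(i\ne j),\qquad\sum_i\kb{u_i}=\sum_i\kb{w_i}=2I .
\]
Define
\[
\Lambda(Z)=\frac34\Tr(Z)\,I-\frac58\sum_{i=1}^6\la u_i,Zu_i\ra\,\kb{w_i}.
\]
The second identity shows that $\Lambda$ is unital and trace-preserving.

The unit vectors $\psi_i=u_i\otimes w_i$ have mutual inner products $-\frac15$. Their Gram matrix thus has the eigenvalue $\frac65$ with multiplicity five and the eigenvalue $0$. Hence $\Pi=\frac56\sum_i\kb{\psi_i}$ is the projection onto their span, and $\J(\Lambda)=\frac34(I-\Pi)$. This matrix is positive and equals its partial transpose, so $\Lambda$ is a unital PPT channel.

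The Gram matrix of any three $u_i$, or any three $w_i$, is strictly diagonally dominant. So the $\psi_i$ are in general position, and Proposition \ref{prop:six} provides a superposition witness.

By \cite{CMW,CYT}, $(\Psi\circ\Lambda)^2$ is EB for every qutrit channel $\Psi$, and $(\Lambda^{\otimes m})^2$ is EB for every $m$. By Theorem \ref{thm:channel}, however, suitable channels $\Psi$ on $m$ qutrits give $\Psi\circ\Lambda^{\otimes m}$ an arbitrarily large EB index.
\end{eg}

\end{document}
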